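# Graphical Rank Conditions for Nonparametric Instrument and Proxy Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonparametric identification with instruments or negative control proxies rests on completeness, an untestable assumption that is usually defended as generic. Existing genericity theorems do not allow for the restrictions that a causal diagram imposes. We determine when completeness is generic under an arbitrary diagram with continuous instruments and hidden variables. It either fails for every positive density or holds for generic smooth ones, and a polynomial-time criterion decides which. We also find the generic null space and, for discrete variables, the generic rank. The criterion differs from both d-separation and the rank condition of linear models.

---

Nonparametric designs based on instruments or proxies need a completeness condition: no nonzero function of the targets $X$ and controls $C$ may have mean zero given the instruments $Z$ and $C$. Completeness cannot be tested, so researchers often argue that it is generic. The theorems behind this argument leave the joint distribution of $X$ and $Z$ unrestricted. A research design, however, comes with a causal diagram, and its missing arrows can confine the distribution to a set that those theorems treat as negligible. To our knowledge, it has remained open for which diagrams completeness is generic, or even possible. This paper answers both questions.

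We first introduce *built-in null functions*, which violate completeness because of the diagram alone. Figure 1 illustrates them. In Panel A, let $Z$ be distance to college, $X_1$ schooling, $X_2$ later training, and $U$ unobserved ability. The instrument affects training only through schooling. Hence $X_2-E[X_2\mid X_1]$ has mean zero given $Z$, whatever the mechanisms are. Our main theorem shows that, for generic mechanisms, the built-in null functions span the entire null space.

**Figure 1. Completeness in Four Diagrams**

| Panel | Arrows | Is $Z$ complete for the $X$ variables? |
|---|---|---|
| A | $Z\to X_1\to X_2$, $\ U\to X_1$ | Never |
| B | $Z\to X_1\to X_2$, $\ U\to X_1$, $\ U\to X_2$ | Generically |
| C | $Z\to X_1$, $\ U\to X_1$, $\ U\to X_2$ | Never |
| D | $X_1\to X_2\to X_3\to Z$, $\ U\to X_2$, $\ U\to Z$ | Never |

*Notes:* $U$ is hidden, $Z$ and $U$ are continuous, and densities are positive. Appendix B verifies each entry.

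The theory shows that two natural rules of thumb are wrong. The first is to count instruments. In Panel B, ability also affects training. A single instrument, with no arrow into training, is then generically complete for both targets, although the linear order condition fails.

The second is to check that no conditional independence separates a target from the instruments. In Panel D, let $X_1,X_2,X_3$ be skills at three ages and $Z$ a final test score. No set of targets d-separates another target from $Z$. Nevertheless,

$$
E\left[\frac{X_1-E X_1}{p(X_3\mid X_2)}\,\middle|\, Z\right]=0 \tag{1}
$$

for every positive density that obeys the diagram.

This paper contributes to the literature on genericity of identification. The closest results are those of Andrews (2017) and Chen et al. (2014), which concern unrestricted distributions or operators. Mastouri et al. (2021, Appendix A.2) hypothesize that the completeness conditions of proxy methods hold generically. We confirm this for the standard proxy diagram and characterize the diagrams for which it is true. Our notion of genericity is topological, as in Boeken, Forré, and Mooij (2024). They show that conditional *dependence* is typical under d-connection, which is a much weaker property than completeness.

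The paper also contributes to the theory of causal graphs. For linear models, trek separation gives the generic rank of a cross-covariance matrix (Sullivant, Talaska, and Draisma 2010). Our criterion is a nonparametric counterpart. The two operations that generate built-in null functions are those Tian and Pearl (2002) use to derive Verma constraints (Verma and Pearl 1990; Richardson et al. 2023). Our perturbation is related to the parity constructions of Shpitser and Pearl (2006) and Evans (2018). What is new is that a restricted use of these operations yields the whole generic null space.

Section I reviews current practice. Section II develops the theory, and Section III explains how to apply it. Section IV concludes.

## I. Review of Current Practice

Researchers justify completeness in three ways.

First, they impose functional forms. Examples are exponential families (Newey and Powell 2003) and models with additive independent noise (D'Haultfœuille 2011). Hu and Shiu (2018) give further sufficient conditions.

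Second, they look for support in the data. Canay, Santos, and Shaikh (2013) show that, under common assumptions, there is no nontrivial test of the null hypothesis that completeness fails. Freyberger (2017) shows that the data can support a small identified set, which is a weaker conclusion.

Third, they appeal to genericity, as in Miao et al. (2023). Andrews (2017) proves genericity in the sense of prevalence, with at least as many continuous instruments as regressors and an otherwise unrestricted conditional distribution. Chen et al. (2014) prove that a randomly generated operator is almost surely injective.

None of these approaches takes an arbitrary diagram as input. Yet proxy methods impose completeness together with a diagram, often several times in one analysis (Miao, Geng, and Tchetgen Tchetgen 2018; Ying et al. 2023; Shpitser, Wood-Doughty, and Tchetgen Tchetgen 2023). Figure 1 shows that the two assumptions can contradict each other.

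## II. Theory of Completeness in Causal Diagrams

### A. The Completeness Condition

Consider a directed acyclic graph with vertex set $V$ and edge set $\mathcal E$. Each variable $v$ takes a value $u_v$ in $[0,1]$ or in a finite set with at least two elements. Let $\mu_v$ be the uniform probability measure on that space, and let $\mu_S=\prod_{v\in S}\mu_v$. Write $\mathrm{pa}(v)$ for the parents of $v$, and $\mathrm{fam}(W)$ for a set $W$ together with the parents of its members. Fix $\ell\in\{0,1,\dots,\infty\}$.

**Assumption 1 (Positive mechanisms).** *The joint density with respect to $\mu_V$ is $p_\theta=\prod_{v}k_v(u_v\mid u_{\mathrm{pa}(v)})$. Each $k_v$ is a strictly positive conditional density, of class $C^\ell$ in its continuous arguments.*

We maintain Assumption 1 throughout. Let $\Theta$ be the set of all such $\theta=(k_v)_{v\in V}$, with the $C^\ell$ topology. A property is *generic* if it holds on a countable intersection of dense open subsets of $\Theta$. Such an intersection is dense by Baire's theorem, because $\Theta$ is an open subset of a complete metric space.

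A *query* is a triple $(Z,X,C)$ of disjoint sets of instruments, targets, and controls, with $Z$ and $X$ nonempty. We call the remaining variables $H=V\setminus(Z\cup X\cup C)$ *hidden*. Whether a variable is actually observed plays no role. In proxy designs, the targets are often unobserved confounders.

**Definition 1 (Completeness).** *The null space is*

$$
\mathcal K(\theta)=\{g\in L^1(\mu_{X\cup C}) : E_\theta[g(X,C)\mid Z,C]=0\}.
$$

*The query is complete at $\theta$ if $\mathcal K(\theta)=\{0\}$.*

Our positive results need enough variation in the variables that carry information about the targets.

**Assumption 2 (Continuous instruments and hidden variables).** *Every variable in $Z\cup H$ takes values in $[0,1]$.*

Targets and controls may be discrete or continuous. Section II.D treats discrete instruments and hidden variables.

### B. Built-In Null Functions

A set $W\subseteq V$ is *closed* if it contains every hidden parent of its members.

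**Definition 2 (Blocks and leaves).** *Let $W$ be closed.*

1. *Join each hidden vertex of $W$ to its children in $W$. The resulting connected components are the blocks of $W$.*
2. *A block $D$ is linked if $\mathrm{fam}(D)\cap Z\ne\emptyset$, and unlinked otherwise.*
3. *A leaf of $W$ is a vertex of $W\cap(X\cup H)$ with no child in $W$.*

An unlinked block $D$ contributes the factor

$$
q_D=\int\prod_{v\in D}k_v\,d\mu_{D\cap H}
$$

to the density of $(Z,X,C)$. This factor is positive, continuous, and free of the instruments. A function of the targets and controls can therefore cancel it.

**Definition 3 (Reduction).** *Start from $(W,S,\omega)=(V,X,1)$. A reduction is a possibly empty sequence of steps of two types.*

1. *Summing out: remove a leaf of $W$ from $W$, and also from $S$ if it is a target.*
2. *Dividing out: remove an unlinked block $D$ from $W$, and multiply $\omega$ by $q_D$.*

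Here $W$ records the mechanisms that remain, and $S$ records the targets that have not been integrated out. A target in $S\setminus\mathrm{fam}(W)$ appears in none of the remaining mechanisms.

**Definition 4 (Built-in null function).** *Suppose a reduction ends at $(W,S,\omega)$ and $b\in S\setminus \mathrm{fam}(W)$. If $h\in L^1(\mu_{S\cup C})$ and $\int h\,d\mu_b=0$, then $h/\omega$ is a built-in null function. The linear span of all such functions is $\mathcal N(\theta)$.*

In Panel D, divide out $\{X_3\}$ and $\{X_1\}$. Then $X_2$ is a leaf and can be summed out. The target $X_1$ no longer appears in any mechanism, and $h=(u_{X_1}-EX_1)k_{X_1}$ gives (1).

**Theorem 1 (Generic null space).**

*(a) $\mathcal N(\theta)\subseteq\mathcal K(\theta)$ for every $\theta\in\Theta$.*

*(b) Under Assumption 2, $\mathcal N(\theta)=\mathcal K(\theta)$ for generic $\theta$.*

Appendix A contains all proofs. The proof of (b) has two parts. We first define a family of functions, called signals, and show that only $\mathcal N(\theta)$ is orthogonal to all of them. We then show that any one signal can be approximately recovered from the instruments after an arbitrarily small smooth change in the mechanisms. Baire's theorem handles all signals at once.

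### C. The Rank Condition

A diagram can have exponentially many reductions, but one per target is enough to decide completeness.

**Definition 5 (Core).** *For $S_0\subseteq X$, perform reduction steps, never summing out a member of $S_0$, until no such step is available. The final set $W$ is the core $T_{S_0}$. Write $T_b$ for $T_{\{b\}}$.*

The core does not depend on the order of the steps (Lemma 2). We say that a target $b$ *passes* if $b\in\mathrm{fam}(T_b)$.

**Theorem 2 (Rank condition).**

*(a) If some target does not pass, then for every $\theta\in\Theta$ the null space contains a nonzero continuous function.*

*(b) If every target passes and Assumption 2 holds, then the query is complete for generic $\theta$.*

*The condition can be checked in $O\big(|X|\,|V|\,(|V|+|\mathcal E|)\big)$ time.*

Part (a) rules out bounded completeness, while part (b) gives $L^1$-completeness. The same criterion therefore governs bounded, $L^2$, and $L^1$-completeness. Since a finite intersection of generic sets is generic, different completeness assumptions never conflict with each other.

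**Corollary 1.** *For generic $\theta$, all queries that satisfy Assumption 2 and whose targets all pass are complete simultaneously.*

### D. Discrete Variables

Suppose now that each variable $v$ has $r_v<\infty$ values. For a value $c$ of the controls, let $P_c$ be the matrix with entries $\Pr(Z=z,X=x,C=c)$, with rows indexed by $z$ and columns by $x$. Define

$$
\rho=\sum_{\substack{S\subseteq X\\ S\subseteq \mathrm{fam}(T_S)}}\ \prod_{v\in S}(r_v-1),
$$

where the empty set contributes 1.

**Theorem 3 (Generic rank).** *Fix the diagram, the query, and $(r_v)_{v\in X\cup C}$. There is an integer $n_0$ such that the following hold for every $c$.*

*(a) $\operatorname{rank}P_c\le\rho$ for every $\theta$, whatever the state spaces of $Z\cup H$.*

*(b) If $r_v\ge n_0$ for all $v\in Z\cup H$, then $\operatorname{rank}P_c=\rho$ for Lebesgue-almost every $\theta$.*

*(c) If $Z$ is a single variable with $r$ values and $r_v\ge n_0$ for all $v\in H$, then $\operatorname{rank}P_c=\min(r,\rho)$ for Lebesgue-almost every $\theta$.*

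Part (c) combines a rank condition with an order condition. The order condition counts values of the instrument and value combinations of the targets.

## III. Implementation Guidance

We suggest three steps. First, draw a diagram that includes all variables in the completeness assumption and their common causes. Second, compute the core of each target. Third, for a target that does not pass, use its reduction to write down the null functions.

### A. Proxy Designs

A target passes whenever it is a parent of an instrument, is a child of an instrument, or shares a hidden parent with one. In the first case it always belongs to $\mathrm{fam}(W)$, because instruments are never removed. In the other two cases its block stays linked.

The standard proxy diagram has a confounder $U$, a treatment $A$, an outcome $Y$, and negative controls $Z$ and $Z'$. Its arrows run from $U$ to every other variable, together with $Z\to A\to Y\leftarrow Z'$. Let all variables other than $A$ be continuous. The queries $(Z,U,A)$, $(Z',U,A)$, $(Z,Z',A)$, and $(Z',Z,A)$ all meet the sufficient condition above. By Corollary 1, they are generically complete at the same time.

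### B. Overidentification Tests

Consider $Y=g_0(X,C)+\varepsilon$ with $E[\varepsilon\mid Z,C]=0$ and finite second moments. Any square-integrable $\psi(Z,C)$ with $E[\psi\mid X,C]=0$ gives the restriction $E[Y\psi]=0$, which does not involve $g_0$. Chen and Santos (2018) relate such functions to local overidentification. They belong to the null space of the reversed query, so Theorem 1 lists them.

**Corollary 2.** *Suppose the variables in $X\cup H$ are continuous. For generic $\theta$, the functions $\psi$ above are exactly the square-integrable members of $\mathcal N(\theta)$ for the query $(X,Z,C)$.*

For example, suppose that two instruments both have arrows into a continuous treatment. Generically there is then no restriction of this form, unlike in the linear model. If the diagram is instead $Z_1\to Z_2\to X$, the null space is generically $\{\psi:E[\psi\mid Z_2]=0\}$. The restrictions then amount to $E[Y\mid Z_1,Z_2]=E[Y\mid Z_2]$.

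### C. Interpreting the Result

**When a target does not pass.** The solutions of the instrumental moment condition form the set $g_0+\mathcal K(\theta)$, which contains $g_0+\mathcal N(\theta)$. This conclusion does not depend on any notion of genericity. Identification then requires another instrument, a restriction on $g_0$, or a parameter that is constant on this set.

**When every target passes.** Three cautions apply. First, topological genericity is not a probability statement. With continuous variables, our result neither implies nor follows from prevalence in the sense of Andrews (2017). Second, it does not bound the strength of the instruments, so estimation may be severely ill-posed. Third, it concerns mechanisms that are unrestricted apart from positivity and smoothness. Additional restrictions, such as additivity, can create further null functions.

## IV. Conclusion

Whether completeness is generic depends on the causal diagram, and the diagram settles the question. With continuous instruments and hidden variables, the generic null space is produced by summing out leaves and dividing out unlinked blocks. This gives a rank condition that researchers can check before seeing any data. It also describes what remains unidentified when the condition fails. Two cases remain open: the generic rank when hidden variables have few values, and when there are several instruments that each have few values.

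## Appendix A. Additional Theory and Proofs

Let $E_v$ denote integration over $u_v$ against $\mu_v$. Put $\Delta_M=\prod_{v\in M}(\mathrm{Id}-E_v)$ and $\langle g,f\rangle=\int gf\,d\mu_V$. We regard a function of some variables as a function of any larger set of variables. On a finite state space, "polynomial" means any function.

A *state* is a pair $(W,S)$ with $W$ closed, $Z\subseteq W$, and $\mathrm{fam}(W)\cap X\subseteq S\subseteq X$. Both types of step take states to states. Define $\mathcal N(W,S)$ as in Definition 4, using reductions that start from $(W,S,1)$. Thus $\mathcal N(\theta)=\mathcal N(V,X)$. For a leaf $s$ and an unlinked block $D$, the definition gives

$$
\mathcal N(W\setminus s,S\setminus s)\subseteq\mathcal N(W,S),\qquad q_D^{-1}\,\mathcal N(W\setminus D,S)\subseteq\mathcal N(W,S). \tag{A1}
$$

A set $T$ is *active* if it is closed, contains $Z$, has only linked blocks, and has no hidden leaf.

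### Auxiliary Lemmas

Let $d_i(u)$ be the $i$th binary digit of $u\in[0,1]$, and put $\sigma_I=\prod_{i\in I}(1-2d_i)$. Fix a smooth, nonnegative, 1-periodic function $\beta$ that vanishes near the integers and is not identically zero. For $I\subseteq\{1,\dots,L\}$, the function

$$
\tau_I(u)=\sigma_I(u)\,\beta(2^Lu)
$$

is smooth, since $\beta(2^Lu)$ vanishes near every jump of $\sigma_I$. The first lemma is a form of Prouhet's classical identity.

**Lemma 1.** *If $q$ is a polynomial of degree less than $|I|$ and $j\ge0$ is an integer, then $\int_0^1\sigma_I(u)\beta(2^Lu)^jq(u)\,du=0$.*

*Proof.* Write a uniform variable as $u=\sum_{i\le L}d_i2^{-i}+2^{-L}t$. The $d_i$ are fair bits, $t$ is uniform, and all are independent. Given $t$, the factor $\beta(2^Lu)^j$ is constant, and $q(u)$ is a polynomial in the bits of degree less than $|I|$. Each of its monomials omits some $d_i$ with $i\in I$. Averaging over that bit gives zero. ∎

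**Lemma 2.** *Let $T$ be active and $(W,S)$ a state with $T\subseteq W$. Then $T$ is disjoint from every unlinked block of $W$, and every leaf of $W$ that lies in $T$ is a leaf of $T$. Consequently, $T_{S_0}$ is the largest active set whose leaves lie in $S_0$, and every reduction that sums out no member of $S_0$ ends with $W\supseteq T_{S_0}$.*

*Proof.* Each block of $T$ lies inside a block of $W$, which is then linked as well. The claim about leaves is immediate. Now let $T$ be active with leaves in $S_0$. By these two facts, a step that sums out no member of $S_0$ preserves $T\subseteq W$. When no such step remains, $W$ is itself active with leaves in $S_0$, so it is the largest such set. ∎

### A.1. Built-In Null Functions

*Proof of Theorem 1(a).* For a state $(W,S)$, let $Q_W=\int\prod_{v\in W}k_v\,d\mu_{W\cap H}$. This is a function of the variables in $Z\cup S\cup C$. Put

$$
\mathcal K(W,S)=\Big\{g\in L^1(\mu_{S\cup C}):\int gQ_W\,d\mu_S=0\ \text{a.e.}\Big\}.
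$$

Since $Q_V$ is the density of $(Z,X,C)$, we have $\mathcal K(V,X)=\mathcal K(\theta)$.

If $s$ is a leaf, then $k_s$ is the only factor of $W$ that involves $u_s$. Hence $E_sQ_W=Q_{W\setminus s}$, and $\mathcal K(W\setminus s,S\setminus s)\subseteq\mathcal K(W,S)$.

If $D$ is an unlinked block, its hidden variables appear in no other factor of $W$. Hence $Q_W=q_DQ_{W\setminus D}$, where $q_D$ depends only on $S\cup C$. This gives $q_D^{-1}\mathcal K(W\setminus D,S)=\mathcal K(W,S)$.

Finally, if $b\in S\setminus\mathrm{fam}(W)$ and $E_bh=0$, then $h\in\mathcal K(W,S)$, because $Q_W$ does not involve $u_b$. Following the reduction backward gives $h/\omega\in\mathcal K(V,X)$. ∎

### A.2. Signals

This subsection holds for every $\theta$ and does not use Assumption 2.

**Definition A1 (Signal).** *For an active set $T$, let $\Gamma_T=(\mathrm{fam}(T)\cap X)\cup C$. Let $\mathcal H_T$ be the continuous functions $h$ of the variables in $\Gamma_T$ such that $E_sh=0$ for every leaf $s$ of $T$. For a state $(W,S)$ with $T\subseteq W$, put*

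$$
w_T^W=\int\prod_{v\in W\setminus T}k_v\ d\mu_{Z\cup(W\cap H)} .
$$

*The functions $hw_T^W$ with $h\in\mathcal H_T$ are the signals of $(W,S)$.*

Signals depend only on the variables in $\mathrm{fam}(W)\cap X$ and $C$. Lemma 2 and the normalization of the $k_v$ give four facts.

- **(F1)** If $s$ is a hidden leaf of $W$, then $s\notin T$ and $w_T^W=w_T^{W\setminus s}$.
- **(F2)** If $s\in X\cap T$ is a leaf of $W$, then $E_s(hw_T^W)=0$. Indeed, $s$ is a leaf of $T$, and $w_T^W$ does not involve $u_s$.
- **(F3)** If $s\in X\setminus T$ is a leaf of $W$, then $E_s(hw_T^W)=hw_T^{W\setminus s}$. Indeed, only $k_s$ involves $u_s$.
- **(F4)** If $D$ is an unlinked block of $W$, then $T\cap D=\emptyset$ and $w_T^W=q_Dw_T^{W\setminus D}$.

**Lemma 3.** *Every $n\in\mathcal N(W,S)$ is orthogonal to every signal of $(W,S)$.*

*Proof.* It suffices to treat a single built-in null function $n$. We use induction on the length of its reduction. If the length is zero, then $E_bn=0$ for some $b\notin\mathrm{fam}(W)$, and no signal involves $u_b$.

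Otherwise, consider the first step. If it sums out a hidden leaf, apply (F1) and induction. If it divides out a block, apply (F4) and induction. If it sums out a target $s$, then $n$ does not involve $u_s$, so $\langle n,hw_T^W\rangle=\langle n,E_s(hw_T^W)\rangle$. This is zero by (F2) when $s\in T$, and by (F3) and induction when $s\notin T$. ∎

The next lemma is the converse. The set $M$ is needed only for the induction.

**Lemma 4.** *Let $(W,S)$ be a state and $M\subseteq X$ a set of leaves of $W$. Suppose $g\in L^1(\mu_{S\cup C})$ is orthogonal to every signal $hw_T^W$ with $M\subseteq T\subseteq W$. Then $\Delta_Mg=\Delta_Mn$ for some $n\in\mathcal N(W,S)$.*

*Proof.* We use induction on $2|W|-|M|$. At least one of five cases applies.

*Case 1: $W$ has a hidden leaf $s$.* By (F1), $g$ satisfies the hypothesis for $(W\setminus s,S)$. Apply induction and (A1).

*Case 2: $W$ has an unlinked block $D$ that contains some $a\in M$.* Put

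$$
n=\Delta_Mg-\frac{E_a(q_D\Delta_Mg)}{E_aq_D}.
$$

The subtracted term does not involve $u_a$, so $\Delta_Mn=\Delta_Mg$. Also $E_a(nq_D)=0$. Since $a$ is a leaf of $W$ and lies in $D$, it belongs to $S\setminus\mathrm{fam}(W\setminus D)$. Hence $n=(nq_D)/q_D$ is a built-in null function.

*Case 3: $W$ has an unlinked block $D$ disjoint from $M$.* By (F4), $gq_D$ satisfies the hypothesis for $(W\setminus D,S)$. Thus $\Delta_M(gq_D)=\Delta_Mn'$ for some $n'\in\mathcal N(W\setminus D,S)$. Members of $M$ are leaves outside $D$, so $q_D$ does not involve them. Multiplication by $q_D$ therefore commutes with $\Delta_M$. Take $n=n'/q_D$.

*Case 4: $W$ has a leaf $s\in X\setminus M$.* Induction with $M\cup\{s\}$ gives $n_1\in\mathcal N(W,S)$ such that $g_1=\Delta_M(g-n_1)$ does not depend on $u_s$. Let $T$ be active with $M\subseteq T\subseteq W\setminus s$, and let $h\in\mathcal H_T$. Then

$$
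\langle g_1,hw_T^{W\setminus s}\rangle=\langle g_1,hw_T^{W}\rangle=\langle g-n_1,hw_T^W\rangle=0 .
$$

The first equality uses (F3). The second uses (F2), by which $\Delta_M$ fixes $hw_T^W$. The third uses the hypothesis and Lemma 3. Induction for $(W\setminus s,S\setminus s)$ now gives $g_1=\Delta_Mn_2$ with $n_2\in\mathcal N(W\setminus s,S\setminus s)$. By (A1), we may take $n=n_1+n_2$.

*Case 5: $W$ is active and its leaves are exactly $M$.* Take $T=W$, so that $w_T^W=1$. For every continuous function $f$ of $\Gamma_W$, we have $\Delta_Mf\in\mathcal H_W$, and hence $\langle\Delta_Mg,f\rangle=0$. Write $S\setminus\mathrm{fam}(W)=\{b_1,\dots,b_j\}$. It follows that $E_{b_1}\cdots E_{b_j}\Delta_Mg=0$. Therefore

$$
\Delta_Mg=\sum_{i=1}^j(\mathrm{Id}-E_{b_i})E_{b_1}\cdots E_{b_{i-1}}\Delta_Mg .
$$

Each summand is a built-in null function for the empty reduction. Take $n=\Delta_Mg$. ∎

### A.3. Recovering a Signal from the Instruments

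Assumption 2 holds in this subsection. Write $w_T(\theta)$ for $w_T^V$. For a continuous function $\varphi$ of $Z\cup C$, put

$$
R_\theta\varphi=\int\varphi\,p_\theta\,d\mu_{Z\cup H}.
$$

Every $g\in\mathcal K(\theta)$ satisfies $\langle g,R_\theta\varphi\rangle=E_\theta[g\varphi]=0$.

For an active $T$, call $h$ *basic* if

$$
h=\prod_{v\in T\cap(X\cup C)}e_v(u_v)\ \prod_{\substack{v\in\Gamma_T\\ v\text{ not a leaf of }T}}e'_v(u_v), \tag{A2}
$$

where $e_v$ and $e_v'$ are polynomials with rational coefficients and $E_ve_v=0$. On finite spaces, we require rational values.

There are countably many basic functions, and their span is uniformly dense in $\mathcal H_T$. To see this, note that the constant 1 is a finite sum of products $ee'$ in which $e$ has mean zero. On $[0,1]$, with $e=u-\tfrac12$, use $1=12e\cdot e-12(e^2-\tfrac1{12})$. On a set of $r$ points, use $\sum_i(\mathbf 1\{u=i\}-1/r)^2=1-1/r$. The span therefore contains $\Delta_Mq$ for every polynomial $q$ in the variables of $\Gamma_T$, where $M$ is the set of leaves of $T$. The Weierstrass theorem gives density.

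**Lemma 5.** *For every active $T$, basic $h$, and $\delta>0$, the set*

$$
\mathcal O(T,h,\delta)=\{\theta:\ \|R_\theta\varphi-hw_T(\theta)\|_\infty<\delta\text{ for some continuous }\varphi\}
$$

*is open and dense in $\Theta$.*

*Proof.* The set is open because $R_\theta\varphi$ and $w_T(\theta)$ are continuous in $\theta$ in the supremum norm.

Polynomial mechanisms are dense in $\Theta$. To see this, approximate $k_v$ in $C^\ell$ by a polynomial $q$, and replace $q$ by $q-E_vq+1$. It thus suffices to approximate a polynomial $\theta_0=(k_v)$ by members of $\mathcal O(T,h,\delta)$. Let $N$ be the sum of the degrees of the $k_v$ in their continuous arguments.

*Step 1: Choosing digits.* Call the variables in $Z\cup(T\cap H)$ *tagged*. For a tagged $y$, let $B_y$ consist of $y$ and its children in $T$. Choose a set of digit positions $I(y,v)$ for each $v\in B_y$, as follows.

- If $y\in Z$, the sets $I(y,v)$ for $v\in B_y$ are disjoint and of size $N+1$. Let $I(y)$ be their union.
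- If $y\in H$, the sets $I(y,v)$ for the children $v\in B_y$ are disjoint and of size $N+1$, and $I(y,y)$ is their union. It is nonempty because $T$ has no hidden leaf.

Let $L$ exceed all the chosen positions.

*Step 2: The perturbation.* Each target $x\in\Gamma_T$ that is not a leaf of $T$ has a child in $T$. Choose one and call it $\pi(x)$. For $v\in T$, put

$$
f_v=e_v(u_v)\prod_{x:\,\pi(x)=v}e'_x(u_x)\prod_{y\text{ tagged}:\ v\in B_y}\tau_{I(y,v)}(u_y),
$$

where the factor $e_v$ is omitted if $v$ is tagged. The function $f_v$ is smooth and involves only $v$ and its parents. It satisfies $E_vf_v=0$, by the choice of $e_v$ or by Lemma 1. Let $\theta_\epsilon$ replace $k_v$ by $k_v+\epsilon f_v$ for each $v\in T$. Then $\theta_\epsilon\in\Theta$ for small $\epsilon>0$, and $\theta_\epsilon\to\theta_0$ as $\epsilon\to0$. Put

$$
\varphi=\prod_{z\in Z}\tau_{I(z)}(u_z)\prod_{c\in C}e'_c(u_c).
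$$

*Step 3: Only one term survives.* Expanding the product of mechanisms gives

$$
R_{\theta_\epsilon}\varphi=\sum_{T'\subseteq T}\epsilon^{|T'|}\int\varphi\prod_{v\in T'}f_v\prod_{v\notin T'}k_v\ d\mu_{Z\cup H}.
$$

Fix $T'$ and a tagged $y$. As a function of $u_y$, the integrand has the form $\sigma_J(u_y)\beta(2^Lu_y)^jq(u_y)$ with $\deg q\le N$. Here $J$ is the symmetric difference of the digit sets that occur. By Step 1, either $J=\emptyset$ or $|J|\ge N+1$. In the latter case the integral vanishes by Lemma 1.

For $y\in Z$, we have $J=\emptyset$ exactly when $B_y\subseteq T'$. For $y\in T\cap H$, we have $J=\emptyset$ exactly when $B_y\subseteq T'$ or $B_y\cap T'=\emptyset$. A surviving $T'$ is therefore a union of blocks of $T$ that contains every instrument and every child in $T$ of an instrument. All blocks of $T$ are linked, so $T'=T$. In that term the signs cancel, and (A2) gives

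$$
R_{\theta_\epsilon}\varphi=\epsilon^{|T|}\,h\int\prod_{y\text{ tagged}}\beta(2^Lu_y)^{j_y}\prod_{v\notin T}k_v\ d\mu_{Z\cup H}, \tag{A3}
$$

where the positive integers $j_y$ do not depend on $L$.

*Step 4: Taking limits.* For each monomial $q$, the integral $\int_0^1\beta(2^Lu)^jq(u)\,du$ tends to $\int_0^1\beta^j\int_0^1 q$ as $L\to\infty$. Since the $k_v$ are polynomials, the integral in (A3) converges uniformly to $\kappa w_T(\theta_0)$, where $\kappa=\prod_y\int_0^1\beta^{j_y}>0$. Fix $L$ so large that

$$
\big\|R_{\theta_\epsilon}\big(\varphi/(\kappa\epsilon^{|T|})\big)-hw_T(\theta_0)\big\|_\infty<\delta/2 .
$$

By (A3), the left side does not depend on $\epsilon$. For all small $\epsilon$, we also have $\|hw_T(\theta_\epsilon)-hw_T(\theta_0)\|_\infty<\delta/2$. Hence $\theta_\epsilon\in\mathcal O(T,h,\delta)$ for all small $\epsilon$. ∎

### A.4. The Generic Null Space and the Rank Condition

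*Proof of Theorem 1(b).* Intersect the sets $\mathcal O(T,h,1/i)$ over all active $T$, basic $h$, and positive integers $i$. By Lemma 5, this is a countable intersection of dense open sets. Let $\theta$ belong to it, and let $g\in\mathcal K(\theta)$.

Each $hw_T(\theta)$ with basic $h$ is a uniform limit of functions $R_\theta\varphi$, so it is orthogonal to $g$. By density, $g$ is orthogonal to every signal of $(V,X)$. Lemma 4 with $M=\emptyset$ gives $g\in\mathcal N(\theta)$. The reverse inclusion is part (a). ∎

*Proof of Theorem 2.* Suppose $b$ does not pass. The reduction that computes $T_b$ ends with $b\in S\setminus\mathrm{fam}(W)$. Choose a nonzero continuous $h(u_b)$ with mean zero. By Theorem 1(a), $h/\omega$ is a nonzero continuous member of $\mathcal K(\theta)$.

Suppose instead that every target passes. Let a reduction end at $(W,S,\omega)$, and let $b\in S$. Then $b$ was never summed out, so $T_b\subseteq W$ by Lemma 2. Hence $b\in\mathrm{fam}(W)$. There are thus no built-in null functions, and Theorem 1(b) gives $\mathcal K(\theta)=\{0\}$ for generic $\theta$.

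Each core requires at most $|V|$ steps, and each step can be found in $O(|V|+|\mathcal E|)$ time. ∎

Corollary 1 follows by intersecting over the finitely many queries. Corollary 2 is Theorem 1 for the reversed query.

### A.5. Discrete Variables

**Lemma 6.** *Suppose the variables in $X\cup C$ are finite. For every $\theta$ and $c$, the restriction of $\mathcal N(\theta)$ to $C=c$ has codimension $\rho$ among the functions of $X$.*

*Proof.* All spaces below are invariant under multiplication by functions of $C$, so we work at a fixed $c$. Let $\mathcal A(W,S,M)$ be the span of the signals with $M\subseteq T\subseteq W$. Since $\Delta_M$ is an orthogonal projection, (F2) and Lemmas 3 and 4 give

$$
\mathcal A(W,S,M)=\mathcal N(W,S)^\perp\cap\operatorname{range}\Delta_M. \tag{A4}
$$

We claim that its dimension does not depend on $\theta$. We follow the induction and the cases of Lemma 4.

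1. By (F1), the space equals $\mathcal A(W\setminus s,S,M)$.
2. By Lemma 2, no active $T\subseteq W$ contains $M$, so the space is zero.
3. By (F4), the space equals $q_D\,\mathcal A(W\setminus D,S,M)$.
4. By (F2) and (F3), $E_s$ maps the space onto $\mathcal A(W\setminus s,S\setminus s,M)$. By (A4), its kernel is $\mathcal A(W,S,M\cup\{s\})$.
5. The space equals $\mathcal H_W$.

This proves the claim. We may therefore compute $\dim\mathcal A(V,X,\emptyset)$ at $k_v\equiv1$, where every $w_T$ equals 1.

The functions of $X$ decompose orthogonally as $\bigoplus_{S\subseteq X}F_S$. Here $F_S$ consists of the functions of $S$ with mean zero in each variable, and $\dim F_S=\prod_{v\in S}(r_v-1)$. The space $\mathcal H_T$ is the sum of the $F_S$ for which $S$ contains the leaves of $T$ and $S\subseteq\mathrm{fam}(T)$. By Lemma 2, such a $T$ exists exactly when $S\subseteq\mathrm{fam}(T_S)$. The total dimension is $\rho$, and (A4) with $M=\emptyset$ completes the proof. ∎

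*Proof of Theorem 3.* Part (a) follows from Theorem 1(a) and Lemma 6.

For (b), first give $Z\cup H$ the state space $[0,1]$. By Theorem 1(b), some $\theta$ has $\mathcal K(\theta)=\mathcal N(\theta)$. By Lemma 6, for each $c$ there are $\rho$ points $z$ at which the vectors $(Q_V(z,x,c))_x$ are linearly independent.

Divide the range of each $v\in Z\cup H$ into $r_v$ equal intervals, and average every mechanism over the resulting cells. This defines a positive discrete model. Its mechanisms, viewed as step functions, converge uniformly to those of $\theta$ as $\min_{v\in Z\cup H}r_v\to\infty$. The vectors thus remain independent once all these $r_v$ are at least some $n_0$. Some $\rho\times\rho$ minor of $P_c$ is then a nonzero polynomial on the parameter space, so it is nonzero almost everywhere.

For (c), put $t=\min(r,\rho)$. Start from a model in which the instrument has $n_0$ values and $P_c$ has rank $\rho$. Fix an instrument value $z_0$. Let $v_0$ be the positive row vector obtained by omitting the instrument's own factor and evaluating its children's mechanisms at $z_0$. Choose $t-1$ rows of $P_c$ that, together with $v_0$, are linearly independent.

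Now give the instrument $r$ values. The first $t-1$ values copy the chosen ones, with their conditional probabilities multiplied by a small $\epsilon>0$. The other values share the remaining probability equally and affect the children as $z_0$ does. The first $t-1$ rows of the new matrix are $\epsilon$ times the chosen rows. The remaining rows tend to a positive multiple of $v_0$ as $\epsilon\to0$. The rank is thus at least $t$ for small $\epsilon$, and hence for almost every parameter. It is at most $t$ by part (a) and the number of rows. ∎

## Appendix B. Examples and Counterexamples

### B.1. The Diagrams of Figure 1

Write $r_i$ for the number of values of $X_i$ in the discrete case.

| Panel | Cores | Target that does not pass | $\rho$ |
|---|---|---|---|
| A | $T_{X_1}=\{Z,U,X_1\}$, $\ T_{X_2}=\{Z\}$ | $X_2$ | $r_1$ |
| B | $T_{X_1}=\{Z,U,X_1\}$, $\ T_{X_2}=V$ | None | $r_1r_2$ |
| C | $T_{X_1}=\{Z,U,X_1\}$, $\ T_{X_2}=\{Z\}$ | $X_2$ | $r_1r_2-r_2+1$ |
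| D | $T_{X_1}=T_{X_3}=\{Z,U\}$, $\ T_{X_2}=\{Z,U,X_2\}$ | $X_1$ | $r_1r_2r_3-(r_1-1)r_3$ |

### B.2. Failure without Conditional Independence

In Panel D, $X_3$ is a parent of $Z$, and $X_2$ shares a hidden parent with $Z$. Neither can be d-separated from $Z$ by other targets. The directed path from $X_1$ to $Z$ is open when we condition on nothing. Conditioning on $X_2$, $X_3$, or both opens the path $X_1\to X_2\leftarrow U\to Z$. Thus d-separation does not detect the null function in (1).

### B.3. The Role of Assumption 2

In the diagram $Z\to U\to X$, with $U$ hidden, the target passes. If $U$ is binary and $X$ is continuous, however, any $g$ with $E[g(X)\mid U]=0$ is a null function. This imposes only two linear restrictions on $g$, so the null space is infinite-dimensional. Assumption 2 therefore cannot be dropped from Theorem 2(b).
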